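\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Unimodality of the primitive $q$-factorial ratios of height one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Warnaar and Zudilin conjectured that a $q$-factorial ratio satisfying
Landau's criterion becomes unimodal on multiplication by $1+q$.
We prove this for
$B_{m,n}(q)=[2m]_q![n]_q!/([m]_q![2n]_q![m-n]_q!)$ and all
$m\ge n\ge0$, which was the last open case among primitive ratios of
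height one. For even $n$ the factor $1+q$ can be omitted. The proof
uses a terminating form of the Askey--Wilson integral to identify
$B_{m,n}$ with the character of an explicit $\sltwo$-module, and needs
neither estimates nor machine calculation. We also give
counterexamples of height two. Together with earlier work, this shows
that the conjecture holds for all primitive ratios of height $h$ if
and only if $h=1$.

\medskip
\textbf{MSC:} 05A20, 05E10, 33D45
\end{abstract}

\section{Introduction}\label{sec:intro}
We denote by $[x^k]f$ the coefficient of $x^k$ in a formal Laurent
series $f$, and use the notation
\[
 [r]_q=\frac{1-q^r}{1-q},\qquad [r]_q!=[1]_q[2]_q\cdots[r]_q,\qquad
 \qbinom{m+n}{m}_q=\frac{[m+n]_q!}{[m]_q!\,[n]_q!}.
\]
Empty products equal one. Two tuples $\bu=(u_1,\dots,u_K)$ and
$\bv=(v_1,\dots,v_L)$ of positive integers form a \emph{Landau pair} if
\begin{equation}\label{eq:landau}
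 \sum_iu_i=\sum_jv_j,\qquad
 \sum_i\lfloor u_ix\rfloor\ge\sum_j\lfloor v_jx\rfloor\quad(x\ge0).
\end{equation}
The \emph{height} of the pair is $L-K$. The pair is \emph{primitive}
if no $u_i$ equals a $v_j$ and the $K+L$ entries have greatest common
divisor one. For a Landau pair, counting cyclotomic factors shows that
\[
 F(\bu,\bv;q)=\frac{[u_1]_q!\cdots[u_K]_q!}{[v_1]_q!\cdots[v_L]_q!}
\]
is a polynomial with symmetric coefficients~\cite{WZ11}. The
\emph{$q$-rious unimodality conjecture} of Warnaar and
Zudilin~\cite[Conjecture~5]{WZ25} asserts that $(1+q)F(\bu,\bv;q)$ is
unimodal, that is, its coefficients first weakly increase and then
weakly decrease.

Landau pairs have been classified only in height one. By Bober's
theorem \cite[Theorem~1.2]{B09}, a primitive Landau pair of height one
either is one of $52$ sporadic pairs or has one of the ratios
\begin{equation}\label{eq:families}
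 \begin{gathered}
 \qbinom{m+n}{m}_q,\qquad
 A_{m,n}(q)=\frac{[2m]_q!\,[2n]_q!}{[m]_q!\,[n]_q!\,[m+n]_q!},\\
 B_{m,n}(q)=\frac{[2m]_q!\,[n]_q!}{[m]_q!\,[2n]_q!\,[m-n]_q!}
 \qquad(m\ge n).
 \end{gathered}
\end{equation}
All of these have nonnegative coefficients~\cite{WZ11}. The Gaussian
polynomials are unimodal by Sylvester's theorem~\cite{S78}, and
Warnaar and Zudilin verified their conjecture for the $52$ sporadic
pairs \cite[Lemma~7]{WZ25}. They left the families $A_{m,n}$ and
$B_{m,n}$ open, and suggested that the obstacle was the absence of a
combinatorial or representation-theoretic model for either of them.
Qin~\cite[Theorem~1.1]{Q26} has since proved that the $q$-super
Catalan polynomial $A_{m,n}$ is unimodal for all $m,n\ge0$, by
saddle-point estimates and a machine calculation up to
$\max(m,n)=1000$.

The remaining family behaves differently, since it is not always
unimodal:
\[
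 B_{3,1}(q)=1+q+3q^2+3q^3+5q^4+4q^5+5q^6+3q^7+3q^8+q^9+q^{10}.
\]
Our main result supplies the missing model for this family and proves
the conjecture for it, with no restriction on the size or the common
divisor of $m$ and $n$. For a finite-dimensional complex
$\sltwo$-module $M$ with weight spaces $M_\mu$, let
$\chi_M(x)=\sum_{\mu\in\Z}(\dim M_\mu)x^\mu$.

\begin{theorem}\label{thm:main}
Let $m\ge n\ge0$ be integers, and let $D=(m-n)(m+2n)$ be the degree of
$B_{m,n}$. The $\sltwo$-module $M$ given by \eqref{eq:even-module} for
even $n$ and by \eqref{eq:odd-module} for odd $n$ satisfies
\[
 q^{-D/2}B_{m,n}(q)=
 \begin{cases}
  \chi_M(q^{1/2}),&n\text{ even},\\
  \chi_M(q),&n\text{ odd}.
 \end{cases}
\]
Hence $(1+q)B_{m,n}(q)$ is unimodal for all $m\ge n\ge0$, and
$B_{m,n}(q)$ itself is unimodal whenever $n$ is even. For every odd
$n$, the polynomial $B_{n+2,n}(q)$ is not unimodal.
\end{theorem}

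The last assertion was observed experimentally in~\cite{WZ25}. For
$n=0$ the module has the character of $\Lambda^m$ of the
$2m$-dimensional irreducible module, as in the classical treatment of
Gaussian polynomials.

The proof also gives a combinatorial model. For all $m\ge n\ge0$, with
$r=m-n$,
\begin{equation}\label{eq:model}
 q^{\binom r2}B_{m,n}(q)=[y^r]\,
 \prod_{i=0}^{2m+n-1}(1+q^iy)\prod_{j=m}^{m+n-1}(1+q^jy)
 \prod_{\substack{k=2m-1\\k\ne2m+n-1}}^{2m+2n-1}\frac1{1-q^ky^2}.
\end{equation}
Thus the coefficients of $B_{m,n}$ count triples, consisting of two
sets and a multiset of integers, by the sum of their elements.

Theorem~\ref{thm:main} completes the primitive case of height one.
The statement does not extend to any larger height.

\begin{theorem}\label{thm:height}
Let $h\ge1$. The polynomial $(1+q)F(\bu,\bv;q)$ is unimodal for every
primitive Landau pair of height $h$ if and only if $h=1$. For each
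$h\ge2$ there are infinitely many primitive counterexamples. In height
two one may take
\begin{equation}\label{eq:pair}
 \begin{aligned}
 \bu&=(6n+6,\,3n,\,2n,\,n+1),\\
 \bv&=(6n,\,3n+3,\,2n+2,\,n,\,1,\,1)
 \end{aligned}
\end{equation}
for any $n\ge13$.
\end{theorem}

The same method proves unimodality for a four-parameter extension of
the Gaussian polynomials.

\begin{theorem}\label{thm:products}
Let $a,b,c,r\in\Z_{\ge0}$ with $a>b+c$. Then
\begin{equation}\label{eq:products}
 \qbinom{a+r}{r}_q\,\prod_{j=1}^r(1+q^{b+j})(1+q^{c+j})
\end{equation}
is unimodal. It is not unimodal when $a=b+c$, $r=1$ and $b,c\ge1$.
\end{theorem}

The case $h=1$ of Theorem~\ref{thm:height} uses the results of
\cite{B09,Q26,S78,WZ25} quoted above, including their machine
calculations. Everything else is proved here from the elementary
theory of $\sltwo$. Two questions in height one are not settled in
this paper. We do not treat proper multiples of the $52$ sporadic
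pairs. Nor do we determine all pairs $(m,n)$ with $n$ odd for which
$B_{m,n}$ needs the factor $1+q$; a conjectural list is given
in~\cite{WZ25}.

The deduction of unimodality from an $\sltwo$-character is classical;
see Stanley's survey~\cite{St89}. Reiner and Stanton~\cite{RS98}
applied it to centered differences of specialized Schur functions, and
Stucky~\cite{Stu21} used it to obtain parity-unimodality of rational
$q$-Schr\"oder polynomials. To apply it to $B_{m,n}$, we need an
expansion in which every summand is symmetric about degree $D/2$. The
positive recurrences in \cite{WZ11,WZ25} do not have this property. We
obtain such an expansion from the Askey--Wilson integral~\cite{AW85},
choosing the parameters outside the range of orthogonality and
replacing the integral by a residue at zero. The integrand is then a
product of generating functions of exterior and symmetric powers,
multiplied by $1-w^2$. This last factor is the only source of signs.
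It is absorbed by an invariant alternating form when $n$ is even, and
by an invariant quadratic form when $n$ is odd.

The facts about characters are collected in Section~\ref{sec:prelim}.
Section~\ref{sec:modules} evaluates the residue and constructs the
modules, and Section~\ref{sec:two} studies the pairs~\eqref{eq:pair}.
The three theorems are deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
All modules are finite-dimensional complex $\sltwo$-modules, and
$q=t^2$. For $d\ge1$ let $V_d$ be the irreducible module of
\emph{dimension} $d$, whose weights are $d-1,d-3,\dots,1-d$. We set
$V_0=0$. Exterior and symmetric powers of negative degree are zero.

The two normalizations in Theorem~\ref{thm:main} lead to two kinds of
unimodality.

\begin{lemma}\label{lem:character}
Let $f(q)=\sum_kf_kq^k$ be a polynomial of degree $D$, and let $M$ be
a module.
\begin{enumerate}
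\item[(i)] If $t^{-D}f(t^2)=\chi_M(t)$, then $f$ and $(1+q)f$ are
symmetric and unimodal.
\item[(ii)] If $D$ is even and $q^{-D/2}f(q)=\chi_M(q)$, then $(1+q)f$
is symmetric and unimodal.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $M$ is a direct sum of modules $V_d$,
\[
 \dim M_\mu=\dim M_{-\mu},\qquad
 \dim M_{\mu-2}\le\dim M_\mu\quad(\mu\le1).
\]
The equality gives symmetry. Let $k\le(D+1)/2$. In case (i) we have
$f_k=\dim M_{2k-D}$, so $f_k\ge f_{k-1}\ge f_{k-2}$. In case (ii) we
have $f_k=\dim M_{k-D/2}$, so $f_k\ge f_{k-2}$. It remains to note
that $f_k-f_{k-2}$ is the difference between the coefficients of $q^k$
and $q^{k-1}$ in $(1+q)f$.
\end{proof}

With $\mu$ running over the weights of $M$, counted with multiplicity,
put
\begin{align*}
 \Lambda_M(w;x)&=\sum_{k\ge0}\chi_{\Lambda^kM}(x)\,w^k
   =\prod_\mu(1+x^\mu w),\\
 S_M(w;x)&=\sum_{k\ge0}\chi_{\Sym^kM}(x)\,w^k
   =\prod_\mu\frac1{1-x^\mu w}.
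\end{align*}
Both series take direct sums to products.

The module $V_d$ has a nondegenerate invariant bilinear form, which is
alternating for even $d$ and symmetric for odd $d$. If all irreducible
summands of $W$ have even dimension, we may therefore fix a
nondegenerate invariant element $\omega\in\Lambda^2W$. If some
irreducible summand of $Y$ has odd dimension, we may fix a nonzero
invariant element $\rho\in\Sym^2Y$. Define the quotient modules
\[
 P^k(W)=\Lambda^kW\big/\bigl(\omega\wedge\Lambda^{k-2}W\bigr),\qquad
 H^k(Y)=\Sym^kY\big/\bigl(\rho\cdot\Sym^{k-2}Y\bigr).
\]
They are the usual spaces of primitive forms and of harmonic
polynomials.

\begin{lemma}\label{lem:absorb}
For $W$ and $Y$ as above,
\begin{align*}
 \chi_{P^k(W)}(x)&=[w^k]\,(1-w^2)\Lambda_W(w;x)
   &&(0\le k\le\tfrac12\dim W),\\
 \chi_{H^k(Y)}(x)&=[w^k]\,(1-w^2)S_Y(w;x)&&(k\ge0).
\end{align*}
\end{lemma}
\begin{proof}
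Multiplication by an invariant is a homomorphism of modules, so we
need only check that the two multiplications are injective. For $\rho$
this holds because $\Sym Y$ is an integral domain.

For $\omega$, let $\dim W=2s$. As a vector space, $W$ is a direct sum
of planes $W_1,\dots,W_s$ such that $\omega=\omega_1+\dots+\omega_s$
with $0\ne\omega_i\in\Lambda^2W_i$. Multiplication by $\omega_i$ is
the raising operator of an auxiliary action of $\sltwo$ on
$\Lambda W_i$, in which $\Lambda^jW_i$ has weight $j-1$. On the tensor
product $\Lambda W$, the raising operator is multiplication by
$\omega$, and $\Lambda^{k-2}W$ has weight $k-2-s<0$. A raising
operator is injective on every space of negative weight.
\end{proof}

For $d\ge0$ define
\[
 E_d(w)=\prod_{i=0}^{d-1}(1+t^{d-1-2i}w),\qquad
 E_{-d}(w)=\frac1{E_d(w)},
\]
regarded as power series in $w$. Thus
\begin{equation}\label{eq:E-modules}
 E_d(w)=\Lambda_{V_d}(w;t),\qquad E_{-d}(-w)=S_{V_d}(w;t)\qquad(d\ge0).
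\end{equation}
A comparison of linear factors shows that, for every $d\in\Z$,
\begin{align}
 E_{d+1}(t^{\pm1}w)&=(1+t^{\pm(d+1)}w)\,E_d(w),\label{eq:E-shift}\\
 E_{d+2}(w)&=(1+t^{d+1}w)(1+t^{-d-1}w)\,E_d(w).\label{eq:E-step}
\end{align}

Finally, $B_{n,n}=1$, and for $m>n$ the definition gives
\[
 \frac{B_{m,n}(q)}{B_{m-1,n}(q)}
 =\frac{[2m]_q[2m-1]_q}{[m]_q[m-n]_q}
 =\frac{(1+q^m)(1-q^{2m-1})}{1-q^{m-n}}.
\]
With $r=m-n$ we obtain
\begin{equation}\label{eq:B-product}
 B_{m,n}(q)=\prod_{j=1}^r\frac{(1-q^{2n+2j-1})(1+q^{n+j})}{1-q^j},
 \qquad D=\deg B_{m,n}=r(3n+r).
\end{equation}

\section{The modules in height one}\label{sec:modules}

\subsection{A terminating Askey--Wilson identity}

The next lemma is a formal counterpart of the Askey--Wilson
integral~\cite{AW85}. Evaluating that integral by a first-order
recurrence in one parameter is a known device; see Askey~\cite{A83}
and Kalnins and Miller~\cite{KM89}. We carry it out for power series,
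so that no continuation in the parameters is needed.

\begin{lemma}\label{lem:AW}
Let $d_1,d_2,d_3,d_4$ be integers with sum $-2$. For $r\ge0$ put
\[
 G_r(w)=E_{d_1+2r}(w)\,E_{d_2}(w)\,E_{d_3}(-w)\,E_{d_4}(-w),\qquad
 I_r=[w^r]\,(1-w^2)G_r(w).
\]
Then
\[
 t^{r(d_1+r)}I_r=\prod_{j=1}^r
 \frac{(1-t^{d_1+d_2+2j})(1+t^{d_1+d_3+2j})(1+t^{d_1+d_4+2j})}
      {1-t^{2j}}.
\]
\end{lemma}
\begin{proof}
Clearly $I_0=1$. Fix $r\ge0$ and set
\[
 x_1=t^{d_1+2r+1},\qquad x_2=t^{d_2+1},\qquad
 x_3=-t^{d_3+1},\qquad x_4=-t^{d_4+1}.
\]
Let $e_1,\dots,e_4$ be the elementary symmetric functions of these four
quantities. The hypothesis on the sum gives $e_4=t^{2r+2}$. Put
\[
 J_r=[w^{r+1}]\,(1+w^2)(1-w^2)G_r(w).
\]
By \eqref{eq:E-step}, $G_{r+1}=(1+x_1w)(1+x_1^{-1}w)G_r$, and hence
\begin{equation}\label{eq:first-relation}
 I_{r+1}=J_r+(x_1+x_1^{-1})I_r.
\end{equation}

To find a second relation, consider the Laurent series
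\[
 T(w)=w^{-r-1}E_{d_1+2r+1}(w)\,E_{d_2+1}(w)\,
      E_{d_3+1}(-w)\,E_{d_4+1}(-w).
\]
From \eqref{eq:E-shift} and $e_4=t^{2r+2}$ we get
\begin{align*}
 T(tw)&=t^{-r-1}w^{-r-1}G_r(w)\prod_{i=1}^4(1+x_iw),\\
 T(w/t)&=t^{r+1}w^{-r-1}G_r(w)\prod_{i=1}^4(1+x_i^{-1}w)
        =t^{-r-1}w^{-r-1}G_r(w)\prod_{i=1}^4(x_i+w).
\end{align*}
Rescaling $w$ does not change a constant term, so $T(tw)-T(w/t)$ has
constant term zero. Since
\[
 \prod_{i=1}^4(1+x_iw)-\prod_{i=1}^4(x_i+w)
 =(1-w^2)\bigl((1-e_4)(1+w^2)+(e_1-e_3)w\bigr),
\]
this says that
\begin{equation}\label{eq:second-relation}
 (1-e_4)J_r+(e_1-e_3)I_r=0.
\end{equation}

Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions
of $x_2,x_3,x_4$. Then $e_1=x_1+\sigma_1$, $e_3=x_1\sigma_2+\sigma_3$
and $e_4=x_1\sigma_3$, whence
\[
 (x_1+x_1^{-1})(1-e_4)-(e_1-e_3)
 =x_1^{-1}(1-x_1\sigma_1+x_1^2\sigma_2-x_1^3\sigma_3).
\]
Eliminating $J_r$ from \eqref{eq:first-relation} and
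\eqref{eq:second-relation} therefore gives
\[
 I_{r+1}=\frac{(1-x_1x_2)(1-x_1x_3)(1-x_1x_4)}{x_1(1-t^{2r+2})}\,I_r.
\]
The fraction is $x_1^{-1}$ times the factor with $j=r+1$ in the
asserted product. Since $(r+1)(d_1+r+1)-r(d_1+r)=d_1+2r+1$, the lemma
follows by induction.
\end{proof}

Two of the numerator factors combine when $d_2=d_3$. This produces the
odd exponents in \eqref{eq:B-product}.

\begin{lemma}\label{lem:centered}
For $m\ge n\ge0$ and $r=m-n$,
\begin{align}
 t^{-D}B_{m,n}(t^2)
 &=[w^r]\,\frac{(1-w^2)\,E_{2m+n}(w)}
    {E_n(-w)\prod_{i=0}^n(1-q^{n-2i}w^2)}\label{eq:centered-odd}\\
 &=[w^r]\,\frac{(1-w^2)\,E_{2m+n}(w)\,E_n(w)}{E_{2n+1}(-w^2)}.
 \label{eq:centered-even}
\end{align}
Moreover, \eqref{eq:model} holds.
\end{lemma}
\begin{proof}
Take $(d_1,d_2,d_3,d_4)=(3n,-n-1,-n-1,-n)$ in Lemma~\ref{lem:AW}. Then
$d_1+2r=2m+n$ and $r(d_1+r)=D$. The $j$th numerator is
\[
 (1-t^{2n+2j-1})(1+t^{2n+2j-1})(1+t^{2n+2j})
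 =(1-q^{2n+2j-1})(1+q^{n+j}),
\]
so the product is \eqref{eq:B-product}. Now
\[
 E_d(w)E_d(-w)=\prod_{i=0}^{d-1}(1-q^{d-1-2i}w^2)\qquad(d\ge0),
\]
and the case $d=n+1$ gives \eqref{eq:centered-odd}. The exponents of
$q$ for $d=n$ and for $d=n+1$ together run through each integer in
$[-n,n]$ once. Hence
\[
 E_n(w)E_n(-w)E_{n+1}(w)E_{n+1}(-w)
 =\prod_{i=-n}^n(1-q^iw^2)=E_{2n+1}(-w^2).
\]
Multiplying the numerator and denominator of \eqref{eq:centered-odd}
by $E_n(w)$ gives \eqref{eq:centered-even}.

In \eqref{eq:centered-even}, cancel $1-w^2$ against the factor with
$i=0$ and substitute $w=t^{2m+n-1}y$. The three remaining products
become those in \eqref{eq:model}. The $r$th coefficient is multiplied
by $t^{r(2m+n-1)}=t^Dq^{\binom r2}$, as required.
\end{proof}

\subsection{Primitive forms and harmonic polynomials}

When $n$ is even, the two exterior factors in
\eqref{eq:centered-even} come from irreducible modules of even
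dimension. Together they absorb $1-w^2$.

\begin{lemma}\label{lem:even}
Let $n$ be even, $r=m-n\ge0$, and $W=V_{2m+n}\oplus V_n$. The module
\begin{equation}\label{eq:even-module}
 M=\bigoplus_{j=0}^{\lfloor r/2\rfloor}
   P^{r-2j}(W)\otimes\Sym^jV_{2n+1}
\end{equation}
satisfies $\chi_M(t)=t^{-D}B_{m,n}(t^2)$.
\end{lemma}
\begin{proof}
By \eqref{eq:E-modules}, formula \eqref{eq:centered-even} reads
\begin{equation}\label{eq:W-form}
 t^{-D}B_{m,n}(t^2)
 =[w^r]\,(1-w^2)\Lambda_W(w;t)\cdot S_{V_{2n+1}}(w^2;t).
\end{equation}
Only the coefficients of $(1-w^2)\Lambda_W(w;t)$ in degrees $k\le r$
contribute. Since $r\le m+n=\frac12\dim W$, Lemma~\ref{lem:absorb}
identifies them with the characters of the modules $P^k(W)$.
\end{proof}

When $n$ is odd, $W$ has no nondegenerate invariant alternating form
in general, and we use \eqref{eq:centered-odd} instead. All of its
factors are then generating functions of characters in the variable
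$q$.

\begin{lemma}\label{lem:odd}
Let $n=2\nu+1$ and $r=m-n\ge0$. Put
\[
 X=V_{m+\nu+1}\oplus V_{m+\nu},\qquad Y=V_{\nu+1}\oplus V_\nu.
\]
Then $D$ is even, and the module
\begin{equation}\label{eq:odd-module}
 M=\bigoplus_{\substack{i,j,k\ge0\\i+j+2k=r}}
   \Lambda^iX\otimes H^j(Y)\otimes\Sym^kV_{n+1}
\end{equation}
satisfies $\chi_M(q)=q^{-D/2}B_{m,n}(q)$.
\end{lemma}
\begin{proof}
The factors of $D=r(3n+r)$ have opposite parity, so $D$ is even.
For $s\ge0$ the weights of $V_{s+1}\oplus V_s$ are the integers in
$[-s,s]$, each occurring once. Therefore
\[
 E_{2s+1}(w)=\prod_{i=-s}^s(1+q^iw)=\Lambda_{V_{s+1}\oplus V_s}(w;q).
\]
Taking $s=m+\nu$ and $s=\nu$, we find that
$E_{2m+n}(w)=\Lambda_X(w;q)$ and $1/E_n(-w)=S_Y(w;q)$. The numbers
$n-2i$ with $0\le i\le n$ are the weights of $V_{n+1}$. Thus
\eqref{eq:centered-odd} becomes
\[
 q^{-D/2}B_{m,n}(q)
 =[w^r]\,\Lambda_X(w;q)\cdot(1-w^2)S_Y(w;q)\cdot S_{V_{n+1}}(w^2;q).
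\]
One of $\nu$ and $\nu+1$ is odd, so $H^j(Y)$ is defined. By
Lemma~\ref{lem:absorb}, the middle factor is
$\sum_{j\ge0}\chi_{H^j(Y)}(q)\,w^j$.
\end{proof}

\section{The obstruction in height two}\label{sec:two}
We now consider the pair \eqref{eq:pair} for $n\ge1$. Its Landau
property comes from the monotonicity of a step function which also
appears in Soundararajan's construction of factorial ratios of height
two~\cite{So20}.

\begin{lemma}\label{lem:landau}
The tuples \eqref{eq:pair} form a Landau pair of height two.
\end{lemma}
\begin{proof}
Both tuples have sum $12n+7$. Let
\[
 g(y)=\lfloor6y\rfloor-\lfloor3y\rfloor-\lfloor2y\rfloor+\lfloor y\rfloor.
\]
On the intervals $[i/6,(i+1)/6)$ with $i=0,\dots,5$, this function
takes the values $0,1,1,1,1,2$, and $g(y+1)=g(y)+2$. Hence $g$ is
nondecreasing, and
\[
 g((n+1)x)\ge g(nx+\lfloor x\rfloor)=g(nx)+2\lfloor x\rfloor.
\]
After rearrangement this is the inequality in \eqref{eq:landau}.
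\end{proof}

Write $F_n(q)$ for the corresponding factorial ratio. Its coefficients
decrease along an interval of length about $n$ just before the middle.
No fixed multiplier can remove so long a descent.

\begin{lemma}\label{lem:descent}
The polynomial $F_n$ has degree $24n+11$, and
\begin{equation}\label{eq:descent}
 [q^k]\,(1-q)F_n(q)=
 \begin{cases}
  -1,&11n+11\le k\le12n-1,\\
  1,&12n+13\le k\le13n+1.
 \end{cases}
\end{equation}
If $p$ is a real polynomial with $p(1)>0$ and $n\ge\deg p+12$, then
$p(q)F_n(q)$ is not unimodal.
\end{lemma}
\begin{proof}
Cancelling the factorials and grouping the remaining factors gives
\[
 F_n=[6n+1]_q[6n+5]_q\,
 \frac{[6n+2]_q}{[3n+1]_q}\,\frac{[6n+4]_q}{[3n+2]_q}\,
 \frac{[6n+3]_q}{[2n+1]_q}\,
 \frac{[6n+6]_q[n+1]_q}{[3n+3]_q[2n+2]_q}.
\]
Thus $(1-q)^2F_n(q)=R(q^n,q)$, where
\begin{align*}
 R(z,q)={}&(1-qz^6)(1-q^5z^6)(1+qz^3)(1+q^2z^3)\\
          &\times(1+qz^2+q^2z^4)(1-qz+q^2z^2).
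\end{align*}
The degree of $R(q^n,q)$ is $24n+13$, which gives the degree of $F_n$.

The number $[q^k](1-q)F_n$ is the sum of the coefficients of
$R(q^n,q)$ in degrees at most $k$. Each monomial $z^iq^j$ of $R$ has
$0\le j\le i$, so after the substitution $z=q^n$ its degree lies
between $in$ and $i(n+1)$. If $11n+11\le k\le12n-1$, this degree is at
most $k$ exactly when $i\le11$. For such $k$ it follows that
\[
 [q^k]\,(1-q)F_n(q)=[z^{11}]\,\frac{R(z,1)}{1-z}
 =[z^{11}]\,(1-z^6)(1+z^3)^3(1+z^2+z^4)^2.
\]
The second equality uses
$(1-z^6)(1-z+z^2)=(1-z)(1+z^3)(1+z^2+z^4)$.
The terms of odd degree in $(1-z^6)(1+z^3)^3$ are $3z^3-2z^9-z^{15}$,
while
\[
 (1+z^2+z^4)^2=1+2z^2+3z^4+2z^6+z^8.
\]
The coefficient of $z^{11}$ is therefore $3\cdot1-2\cdot2=-1$. Since
$F_n$ is symmetric, the coefficients of $(1-q)F_n$ change sign under
$k\mapsto24n+12-k$. This proves \eqref{eq:descent}.

Each interval in \eqref{eq:descent} contains $n-11$ integers. If
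$n-11\ge\deg p+1$, then
\[
 [q^{12n-1}]\,(1-q)pF_n=-p(1)<0,\qquad
 [q^{13n+1}]\,(1-q)pF_n=p(1)>0.
\]
The coefficients of $pF_n$ thus have a strict descent followed by a
strict ascent.
\end{proof}

\section{Completion of the proofs}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The character formulas are Lemmas~\ref{lem:even} and~\ref{lem:odd}.
The unimodality statements follow from parts (i) and (ii) of
Lemma~\ref{lem:character}, respectively.

Now let $n$ be odd and $m=n+2$. Identity \eqref{eq:W-form} holds for
either parity of $n$. With $r=2$ and $W=V_{3n+4}\oplus V_n$ it gives
\[
 t^{-D}B_{n+2,n}(t^2)=\chi_{\Lambda^2W}(t)+\chi_{V_{2n+1}}(t)-1.
\]
For any module $N$, the number $\dim N_0-\dim N_{-2}$ is the dimension
of its space of invariants. The two summands of $W$ are nonisomorphic
and have odd dimension, so by Schur's lemma every invariant element of
$W\otimes W$ is symmetric. Thus $\Lambda^2W$ has no nonzero
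invariants, and neither does $V_{2n+1}$. We conclude that
\[
 [q^{D/2}]B_{n+2,n}-[q^{D/2-1}]B_{n+2,n}=-1.
\]
Since $B_{n+2,n}$ is symmetric, it is not unimodal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $(\bu,\bv)$ be a primitive Landau pair of height one. By
\cite[Theorem~1.2]{B09}, it is one of the $52$ sporadic pairs or its
ratio appears in \eqref{eq:families}. For the sporadic pairs the
assertion is \cite[Lemma~7]{WZ25}. The Gaussian polynomials and the
polynomials $A_{m,n}$ are symmetric and unimodal by~\cite{S78} and
\cite[Theorem~1.1]{Q26}, and multiplication by $1+q$ preserves this
property. Theorem~\ref{thm:main} covers the polynomials $B_{m,n}$.

Let $h\ge2$ and $n\ge h+11$. In \eqref{eq:pair}, append $h-2$ entries
$2$ to $\bu$ and $2h-4$ entries $1$ to $\bv$. By
Lemma~\ref{lem:landau} and the inequality
$\lfloor2x\rfloor\ge2\lfloor x\rfloor$, the result is a Landau pair of
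height $h$. It is primitive, because it contains the entry $1$ and
\[
 1<2<n<n+1<2n<2n+2<3n<3n+3<6n<6n+6.
\]
Its ratio is $(1+q)^{h-2}F_n(q)$. Lemma~\ref{lem:descent}, applied
with $p=(1+q)^{h-1}$, shows that the product of this ratio with $1+q$
is not unimodal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Denote the polynomial \eqref{eq:products} by $f$, and take
\begin{align*}
 d_1&=a+b+c+1,& d_2&=a-b-c-1,\\
 d_3&=b-a-c-1,& d_4&=c-a-b-1
\end{align*}
in Lemma~\ref{lem:AW}. The product there is $f(t^2)$, and
$\deg f=r(d_1+r)$. Hence $t^{-\deg f}f(t^2)=I_r$.

Suppose $a>b+c$. Then $d_1,d_2\ge0$ and $d_3,d_4<0$. With
$W=V_{d_1+2r}\oplus V_{d_2}$ and $Y=V_{-d_3}\oplus V_{-d_4}$,
\[
 I_r=[w^r]\,(1-w^2)\,\Lambda_W(w;t)\,S_Y(w;t),\qquad
 \tfrac12\dim W=a+r\ge r.
\]
The four integers $d_i$ have the same parity. By
Lemma~\ref{lem:absorb}, $I_r$ is the character of
\[
 \bigoplus_{k=0}^rP^k(W)\otimes\Sym^{r-k}Y
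 \qquad\text{or}\qquad
 \bigoplus_{k=0}^r\Lambda^kW\otimes H^{r-k}(Y),
\]
according as they are even or odd. Lemma~\ref{lem:character}(i) shows
that $f$ is unimodal.

If $a=b+c$ and $r=1$, then $d_2=-1$, and the linear coefficient of
$G_1$ is
\[
 I_1=\chi_{V_{2a+3}}(t)+\chi_{V_{2b+1}}(t)+\chi_{V_{2c+1}}(t)-1.
\]
For $b,c\ge1$ the three middle coefficients of $f$ are therefore
$3,2,3$.
\end{proof}

\end{document}
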